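\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\U}{\mathbb{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of bunching under relative pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Guedes Bonthonneau: if the curvature of a compact manifold is negative and pointwise $a^2$ pinched, its horospherical foliation is $C^{2a-}$. The proof integrates one differential inequality along an arbitrary geodesic. It uses neither closed orbits nor invariant measures, and it gives a uniform bunching estimate at the critical exponent.
\end{abstract}

\maketitle

Throughout, $(M,g)$ is a smooth closed Riemannian manifold with sectional curvature $K<0$. We write $\varphi_t$ for the geodesic flow on the unit tangent bundle $SM$, and $E^u$ for its strong unstable bundle. Given $a\in(0,1)$, the metric is called \emph{relatively $a^2$ pinched} if
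\begin{equation}\label{eq:pinching}
|K(P)| \geq a^2 |K(Q)|
\end{equation}
whenever $P$ and $Q$ are tangent planes at the same point of $M$.

Hasselblatt showed in \cite{Has94a} that the global bounds $-1\leq K\leq -a^2$ make the horospherical foliation $C^{2a-}$, that is, $C^\alpha$ for all $0<\alpha<2a$. Assuming only \eqref{eq:pinching}, he obtained $C^{2a^2-}$ in \cite{Has94b}. The gap between the two exponents was closed by Guedes Bonthonneau, whose result we prove again here.

\begin{theorem}[\cite{GB24}]\label{thm:main}
If $g$ is relatively $a^2$ pinched, with $a\in(0,1)$, then its horospherical foliation is $C^{2a-}$.
\end{theorem}

Let us describe the difficulty. Along a geodesic, the largest and smallest principal curvatures $u$ and $v$ of the unstable horospheres satisfy
\begin{equation}\label{eq:riccati-pair}
\dot v + v^2 \geq a^2(\dot u + u^2).
\end{equation}
The theorem would follow from $v\geq au$. The pointwise bound behind \cite{Has94b} is only $v\geq a^2u$, and Gerber, Hasselblatt and Keesing \cite{GHK03} showed that it is optimal for Riccati equations. The insight of \cite{GB24}, which we keep, is that $v\geq au$ does hold \emph{on average}.

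The proof in \cite{GB24}, the only one we know of, has four stages. An inequality for a double integral is established through step functions. It gives the sign of the derivative of a normalized mean of a periodic Riccati solution, with respect to the size of the forcing. Approximation and comparison arguments then bound the Lyapunov exponents of closed orbits. Finally, invariant measures and the closing lemma carry the bound over to all orbits.

We need none of these stages. Our observation is that \eqref{eq:riccati-pair} bounds $au-v$ from above by the time derivative of a bounded function, essentially $\frac{1-a}{2}\log(v-a^2u)$. This holds on every geodesic, and one integration gives the following.

\begin{theorem}\label{thm:uniform}
If $g$ is relatively $a^2$ pinched, there is $C>0$ such that for all $x\in SM$ and $t\geq 0$,
\begin{equation}\label{eq:uniform}
\| (d_x\varphi_t)_{|E^u}\|\, \| (d_x \varphi_t)_{|E^u}^{-1}\|^{1/a} \leq C.
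\end{equation}
\end{theorem}

In \cite{GB24} the left hand side is shown to grow subexponentially, and both a direct argument and a bound by a constant are raised as questions. As in that paper, Theorem \ref{thm:main} is then deduced from Hasselblatt's general bunching criterion, recalled below as Theorem \ref{thm:criterion}. This criterion and the textbook description of unstable Jacobi fields are the only results we take from the literature.

The proof occupies \S\ref{sec:inequality} and \S\ref{sec:proof}. In \S\ref{sec:closed}, which is a complement, we look at the case of equality on closed orbits.

\section{An integral bound for Riccati inequalities}\label{sec:inequality}

The whole gain from $a^2$ to $a$ is in the next statement.

\begin{proposition}\label{prop:integral}
Let $0<a<1$ and $0<b\leq 1$. If $u,v:[0,T]\to[b,1]$ are Lipschitz and satisfy \eqref{eq:riccati-pair} almost everywhere, then
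\[
\int_0^T (au-v)\,dt \leq \frac1b .
\]
\end{proposition}

\begin{proof}
Set
\[
w = \frac{v-a^2u}{1-a} = v - \frac{a}{1-a}(au-v), \qquad m=\max(w,b).
\]
Where $au\geq v$ we have $w\leq v$, hence $m\leq v$. Where $au\leq v$ we have $m\geq w\geq v$. In both cases $v(au-v)\geq m(au-v)$. By \eqref{eq:riccati-pair}, almost everywhere,
\begin{equation}\label{eq:key}
(1-a)\dot w \geq a^2u^2-v^2 \geq 2v(au-v) \geq 2m(au-v),
\end{equation}
the middle inequality being $(au-v)^2\geq0$. Divide by $2m$ and integrate:
\[
\int_0^T (au-v)\,dt \leq \frac{1-a}{2}\int_{w(0)}^{w(T)}\frac{ds}{\max(s,b)} \leq \frac{1-a}{2b}\,|w(T)-w(0)|.
\]
This is at most $1/b$, because $(1-a)|w| = |v-a^2u|\leq 1$.
\end{proof}

The function $w$ is a natural one to try: its nonnegativity is Hasselblatt's pointwise bound. We use its size instead of its sign. The ratio $v/u$ may drop below $a$, as in \cite{GHK03}, but \eqref{eq:key} then forces $w$ to increase, and $w$ is bounded. The truncation at $b$ only saves us from checking that $w$ stays away from $0$.

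\section{Proof of the theorems}\label{sec:proof}

Multiplying $g$ by a constant changes nothing in the two theorems except the value of $C$. By compactness we may thus assume that $-1\leq K\leq -b^2$ for some $b\in(0,1]$, unrelated to $a$.

We first recall some standard facts, for which we refer to \cite{Kli95,HIH77}. Fix $x\in SM$, let $\gamma$ be its geodesic, and trivialize $\dot\gamma^\perp$ by a parallel orthonormal frame. Let $R(t)$ be the symmetric matrix such that, for unit $e$, $\langle R(t)e,e\rangle$ is the curvature of the plane spanned by $\dot\gamma(t)$ and $e$. The second fundamental forms of the unstable horospheres along $\gamma$ form a smooth family of symmetric matrices $\U(t)$, with
\begin{equation}\label{eq:matrix-riccati}
\dot\U+\U^2=-R,\qquad b\,\mathrm{Id}\leq \U\leq \mathrm{Id}.
\end{equation}
Each $\xi\in E^u(x)$ corresponds to a Jacobi field $J$ with $\dot J=\U J$, and in the Sasaki metric $\|d_x\varphi_t\,\xi\|^2=\|J(t)\|^2+\|\dot J(t)\|^2$.

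\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $u(t)$ and $v(t)$ be the largest and smallest eigenvalues of $\U(t)$. They take values in $[b,1]$, and they are Lipschitz since $\dot\U$ is bounded. We differentiate them in the usual way for a maximum (compare \cite[\S3]{Ham86}). Let $t$ be a time at which both are differentiable, and $e$ a unit eigenvector of $\U(t)$ for $u(t)$. The function $s\mapsto u(s)-\langle \U(s)e,e\rangle$ is nonnegative and vanishes at $t$, so its derivative vanishes there. By \eqref{eq:matrix-riccati},
\[
\dot u(t)=\langle\dot\U(t)e,e\rangle=-u(t)^2-\langle R(t)e,e\rangle .
\]
The same argument applies to $v$, with a nonpositive function. Hence, for almost every $t$, there are two planes $P,Q$ at $\gamma(t)$ such that
\begin{equation}\label{eq:eigenvalues}
\dot v+v^2=|K(P)|,\qquad \dot u+u^2=|K(Q)| .
\end{equation}
So \eqref{eq:pinching} gives \eqref{eq:riccati-pair}, and Proposition \ref{prop:integral} applies on every interval $[0,t]$.

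A nonzero solution of $\dot J=\U J$ satisfies
\[
\frac{d}{dt}\log\|J\|=\frac{\langle \U J,J\rangle}{\|J\|^2}\in[v,u],\qquad \|\dot J\|\leq\|J\|.
\]
Therefore, for $t\geq0$,
\begin{equation}\label{eq:growth}
\|(d_x\varphi_t)_{|E^u}\|\leq \sqrt2\, e^{\int_0^t u},\qquad
\|(d_x\varphi_t)_{|E^u}^{-1}\|\leq \sqrt2\, e^{-\int_0^t v}.
\end{equation}
The left hand side of \eqref{eq:uniform} is thus at most
\[
2^{1/a}\exp\left(\frac1a\int_0^t(au-v)\right)\leq 2^{1/a}e^{1/(ab)}. \qedhere
\]
\end{proof}

We now state the bunching criterion, which is Theorem 5 of \cite{Has94b} specialized to geodesic flows. It is the form used in \cite{GB24}, with $x$ replaced by $\varphi_t(x)$. It involves no pinching assumption.

\begin{theorem}[Hasselblatt]\label{thm:criterion}
Let $(M,g)$ be closed and negatively curved, and let $0<\alpha<2$. The horospherical foliation is $C^\alpha$ provided that
\[
\sup_{x\in SM}\|(d_x\varphi_t)_{|E^u}\|\,\|(d_x\varphi_t)_{|E^u}^{-1}\|^{2/\alpha}\longrightarrow 0\qquad\text{as } t\to+\infty .
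\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\alpha<2a$, so that $\delta=2/\alpha-1/a$ is positive. By \eqref{eq:uniform}, \eqref{eq:growth} and $v\geq b$, the supremum in Theorem \ref{thm:criterion} is at most $C(\sqrt2\,e^{-bt})^{\delta}$, which tends to $0$.
\end{proof}

\section{Returning to closed orbits}\label{sec:closed}

Although closed orbits played no role above, keeping the square that was discarded in \eqref{eq:key} confirms a statement about them that is suggested in the introduction of \cite{GB24}. We keep the notation of \S\ref{sec:inequality} and \S\ref{sec:proof}.

\begin{proposition}
Let $g$ be relatively $a^2$ pinched, and let $x$ be a periodic point along whose orbit $\|R(t)\|$ is not constant. Then the left hand side of \eqref{eq:uniform} tends to $0$ exponentially fast as $t\to+\infty$.
\end{proposition}

\begin{proof}
If $T$ is the period of $x$, the functions $u$, $v$ and $w$ are $T$-periodic. With the square restored, \eqref{eq:key} reads
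\[
(1-a)\dot w\geq 2m(au-v)+(au-v)^2 .
\]
Dividing by $2m$ and integrating over one period, we get
\[
\int_0^T(au-v)\,dt\leq-\int_0^T\frac{(au-v)^2}{2m}\,dt .
\]
Unless $v\equiv au$, this is negative, and \eqref{eq:growth} gives the exponential decay.

Suppose that $v\equiv au$. Then $w=v$ is periodic and nondecreasing, so $u$ and $v$ are constant. In \eqref{eq:eigenvalues} we now have $|K(Q)|=u^2$ and $|K(P)|=a^2u^2$ at all times. As $Q$ contains $\dot\gamma$, the first equality gives $\|R\|\geq u^2$. The second, together with \eqref{eq:pinching}, gives $\|R\|\leq u^2$. So $\|R\|$ is constant, which we had excluded.
\end{proof}

\begin{thebibliography}{GHK03}

\bibitem[GB24]{GB24}
Yannick Guedes Bonthonneau.
\newblock Bunching for relatively pinched metrics.
\newblock arXiv:2408.00616, 2024.

\bibitem[GHK03]{GHK03}
Marlies Gerber, Boris Hasselblatt, and Daniel Keesing.
\newblock The {Riccati} equation: pinching of forcing and solutions.
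\newblock {\em Exp. Math.}, 12(2):129--134, 2003.

\bibitem[Ham86]{Ham86}
Richard~S. Hamilton.
\newblock Four-manifolds with positive curvature operator.
\newblock {\em J. Differ. Geom.}, 24(2):153--179, 1986.

\bibitem[Has94a]{Has94a}
Boris Hasselblatt.
\newblock Regularity of the {Anosov} splitting and of horospheric foliations.
\newblock {\em Ergodic Theory Dyn. Syst.}, 14(4):645--666, 1994.

\bibitem[Has94b]{Has94b}
Boris Hasselblatt.
\newblock Horospheric foliations and relative pinching.
\newblock {\em J. Differ. Geom.}, 39(1):57--63, 1994.

\bibitem[HIH77]{HIH77}
Ernst Heintze and Hans-Christoph Im~Hof.
\newblock Geometry of horospheres.
\newblock {\em J. Differ. Geom.}, 12(4):481--491, 1977.

\bibitem[Kli95]{Kli95}
Wilhelm P.~A. Klingenberg.
\newblock {\em Riemannian geometry}, volume~1 of {\em De Gruyter Stud. Math.}
\newblock Walter de Gruyter, Berlin, second edition, 1995.

\end{thebibliography}

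\end{document}
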